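# Existence domain and uniqueness of dark-bright gap solitons in one-dimensional saturable waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dark-bright solitons of a defocusing saturable lattice whose dark component lives on a nonlinear Bloch wave of a higher band. Four families of such states were found numerically by Dong et al. We prove that all four exist, assuming only that the relevant gaps exceed 9/8 of the saturation depth. For the two symbiotic families we obtain a necessary and sufficient condition for existence, and we show that the soliton is unique and that its bright power is strictly monotone. For the two non-symbiotic families we give a sufficient condition which reaches the exact saturation boundary. When the gap exceeds 3/2 of the saturation depth, any purely exponential instability of a symbiotic soliton must break its reflection symmetry. The experimental lattice satisfies all of these gap conditions.

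## I. Introduction

A dark soliton in a defocusing medium can guide a second field which would otherwise spread. The resulting dark-bright states have been studied in photorefractive crystals [1], in Bose-Einstein condensates [2] and in discrete lattices [3]. Dong et al. [4] observed such a state in a lithium niobate waveguide array. There the background of the dark component is a Bloch wave of an excited band, which changes sign in every period.

The rigorous theory has mostly concerned other settings. Scalar dark solitons in periodic media were constructed on backgrounds of one sign, by comparison methods [5,6] and by minimization [7], and also perturbatively for weak lattices [8]. Dark states in finite gaps have been computed [9], and the stationary states of the scalar cubic equation have been coded under numerically checked hypotheses [10]. For two components without a lattice, López-Martínez [11] constructed travelling dark-bright waves, and Ref. [12] proves the stability of dark solitons against two-component perturbations. We know of no earlier existence or uniqueness proof for the states of Ref. [4]. On a sign-changing background the action is strongly indefinite, and one cannot divide by the background as in Ref. [7].

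Our aim is to give such proofs at arbitrary amplitude. The main tool is an identity of Picone type which holds inside a gap, because its denominator is a Wronskian. Counting zeros of Wronskians is the idea of renormalized and relative oscillation theory [13]. Our uniqueness argument is patterned on that of Brezis and Oswald for positive solutions [14]. For existence we minimize over the induced potential, in the spirit of optimal potential problems [15] and of the dual action principle [16].

Section II recalls the findings that motivate this work, and Section III sets up the model. Section IV states and proves the results. Section V summarizes them and lists what remains open.

## II. Motivation

Reference [4] distinguishes two dark components: a "bubble" below the top of the second band, and a dark soliton below the top of the third. Each can be coupled to a nodeless bright component (a *symbiotic* state) or to a staggered one (a *non-symbiotic* state). The existence regions of the four families were traced by numerical continuation for one lattice. The computed states were weakly unstable, and the instability typically set the dark component in motion.

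That lattice has saturation depth $0.0563$, and the band edges reported in Ref. [4] give gaps of width $0.1574$ and $0.1047$. Both exceed $\frac32\times0.0563$. Thus the nonlinearity is comparable with the gaps but cannot close them, and this is the only quantitative property we use.

## III. Model setup

### A. Dynamical equations

The two beams obey $i\partial_x\Psi_j=H\Psi_j+g(|\Psi_1|^2+|\Psi_2|^2)\Psi_j$, where

$$H=-\tfrac12\partial_z^2+U(z),\qquad g(s)=\frac{\gamma s}{1+s},\qquad \gamma>0 .$$

The potential $U$ is continuous, even and $T$-periodic. Stationary states $(e^{-iEx}u,e^{-iFx}v)$ with real $u,v$ satisfy

$$(H+Q)u=Eu,\qquad (H+Q)v=Fv,\qquad Q=g(s),\quad s=u^2+v^2. \tag{1}$$

In the notation of Ref. [4], $U=-\eta^0-\eta V$, $\gamma=-\nu$, $E=-\mu_d$ and $F=-\mu_b$. Since $U$ is also even about $T/2$, all results apply to both on-site and inter-site states.

### B. Bands and solitons

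For periodic $q$, let $[a_j(q),b_j(q)]$, $j\ge1$, be the bands of $H+q$ in increasing order. We omit the argument when $q=0$. Fix $n\ge2$ and assume throughout that

$$a_n-b_{n-1}>\tfrac98\gamma. \tag{2}$$

The bubbles of Ref. [4] have $n=2$, and its dark solitons have $n=3$.

A *background* is a nonzero solution $(\varphi,0)$ of Eq. (1) with $\varphi(z+T)=(-1)^{n-1}\varphi(z)$ and $n-1$ zeros per period. We write $Q_\infty=g(\varphi^2)$. The background will turn out to be even or odd.

A *soliton* is a solution of Eq. (1) with these properties:

- $u$ has the parity opposite to that of $\varphi$, and $v$ is even or odd.
- $u-\varphi$, $v$ and their derivatives decay exponentially as $z\to+\infty$.
- $u$ has exactly one zero more than $\varphi$ in $(-R-kT,R+kT)$ for large integers $k$, where $\varphi(R)\ne0$.

The soliton is *scalar* if $v=0$, and *symbiotic* if $v>0$. Let $\chi$ be the Bloch function of $H$ at $b_1$. The soliton is *non-symbiotic* if $v\neq0$ has the parity of $\chi$ and as many zeros as $\chi$ in $(0,kT)$ for large $k$.

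### C. Stability equations

A perturbation $e^{\kappa x}(p+iq)$ of the two profiles, with $\kappa$ real and $p,q$ real and $\mathbb R^2$-valued, satisfies

$$\kappa p=L_-q,\qquad \kappa q=-L_+p, \tag{3}$$

where

$$L_-=\mathrm{diag}(H+Q-E,\;H+Q-F),\qquad L_+=L_-+2g'(s)\begin{pmatrix}u^2&uv\\uv&v^2\end{pmatrix}.$$

## IV. Analytical results

### A. Existence domains and stability

**Theorem 1.** *Assume (2).*

*(a) For $E>b_{n-1}+\gamma$, a background exists if and only if $a_n<E<a_n+\gamma$. It is unique up to sign, it is even or odd, and it carries exactly one scalar soliton $u_d$.*

*(b) For such $E$, put $Q_d=g(u_d^2)$ and*

$$F_-=\inf\operatorname{spec}(H+Q_d),\qquad F_+=a_1(Q_\infty).$$

*Then $a_1<F_-\le F_+$. A symbiotic soliton exists if and only if $F_-<F<F_+$, and it is unique.*

*(c) On this interval the power $P=\int v^2$ increases strictly with $F$. The difference $Q-Q_d$ depends continuously on $F$ in $L^2$, and tends to zero as $F\downarrow F_-$.*

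*(d) Let $e_j$ be the Bloch function at $a_j$, with period average $\langle e_j^2\rangle=1$, and let $m_j>0$ be its effective mass. As $\varepsilon^2=E-a_n\downarrow0$,*

$$F_+=a_1+r\varepsilon^2+o(\varepsilon^2),\qquad F_-=a_1+\frac{r\varepsilon^2}{1+\ell}+o(\varepsilon^2),$$

*where $r=\langle e_1^2e_n^2\rangle/\langle e_n^4\rangle$ and $\ell>0$ solves $\ell(\ell+1)=2rm_1/m_n$. In particular, $F_-<F_+$ for $E$ near $a_n$.*

**Theorem 2.** *Assume (2), $a_2-b_1\ge\gamma$ and $a_n<E<a_n+\gamma$.*

*(a) Every non-symbiotic soliton has $b_1(Q_\infty)<F<b_1+\gamma$.*

*(b) There is a constant $C_0$, depending only on $U,\gamma,n$, such that a non-symbiotic soliton exists whenever $b_1<F<b_1+\gamma$ and*

$$\ln(1+S^2)>C_0\sup u_d^2,\qquad S=\frac{F-b_1}{b_1+\gamma-F}. \tag{4}$$

*For each $E$, condition (4) holds for all $F$ near $b_1+\gamma$. For each $F\in(b_1,b_1+\gamma)$, it holds for all $E$ near $a_n$.*

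**Theorem 3.** *If $a_n-b_{n-1}\ge\frac32\gamma$, then for a symbiotic soliton Eq. (3) has no nonzero $L^2$ solution with real $\kappa\neq0$ in which $p$ and $q$ have the parities of $(u,v)$.*

In the variables of Ref. [4], Theorem 1(a) is the interval $\mu_{nu}+\nu<\mu_d<\mu_{nu}$ found there numerically. Theorem 1(b) gives $-F_+<\mu_b<-F_-$, and the observed upper bound $\mu_{1u}$ is never attained.

### B. Prüfer angles

For a solution of $(H+Q-\lambda)y=0$, write $y=\rho\sin\theta$ and $y'=\rho\cos\theta$. Then

$$\theta'=\cos^2\theta+2(\lambda-U-Q)\sin^2\theta,\qquad W(y_1,y_2):=y_1y_2'-y_1'y_2=\rho_1\rho_2\sin(\theta_1-\theta_2).$$

We use four standard facts [17].

**(P1)** For $z>0$, the angle increases with $\theta(0)$ and with $\lambda-Q$. It passes multiples of $\pi$ only upwards. So does $\theta_1-\theta_2$ when $\lambda_1-Q_1>\lambda_2-Q_2$. A variation $\dot Q$ changes $\theta(L)$ to first order by $-2\rho(L)^{-2}\int_0^L\dot Q\,y^2$.

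**(P2)** Let $q$ be even and periodic, and let $\lambda\in(b_j(q),a_{j+1}(q))$, with $b_0=-\infty$. The Bloch function at $a_{j+1}(q)$ has an initial angle $\sigma\in\frac\pi2\mathbb Z$ and gains $j\pi$ per period. For $j\ge1$, the one at $b_j(q)$ has the opposite parity. The *period map* $\theta(0)\mapsto\theta(T)-j\pi$ has two fixed points modulo $\pi$. The growing Floquet solution gives the attracting point $\sigma-\delta$, and the decaying one gives the repelling point $\sigma+\delta$. Here $\delta\in(0,\pi/2)$ decreases strictly with $\lambda$.

Indeed, reflection exchanges the two Floquet solutions, so neither is even or odd. The initial angle of the decaying one has $\lambda$-derivative $-2\rho(0)^{-2}\int_0^\infty y^2$ and tends to $\sigma$ at the edge.

**(P3)** If $Q-q$ decays exponentially, the solutions for $Q$ are asymptotic to those for $q$. Thus a decaying solution requires $\lambda\notin\operatorname{spec}(H+q)$, and its angle approaches that of the decaying Floquet solution.

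**(P4)** Let $0\le Q\le\gamma$, and let $\lambda$ lie in a bounded set. There is $c>0$ such that $y^2\ge c\,y(z_0)^2$ on at least half of any period cell within distance $2T$ of $z_0$. This holds because $\rho'/\rho$ and $\theta'$ are bounded, while $\theta'\ge\frac12$ near multiples of $\pi$.

From now on, $\sigma$ is the initial angle of $e_n$ and $E\in(a_n,a_n+\gamma)$. The letter $\theta$ denotes an angle at energy $E$, and $\theta_k=\theta(kT)-k(n-1)\pi$.

Fix $\lambda_0\in(b_{n-1},a_n-\frac98\gamma)$. Let $f$ be the decaying solution of $(H-\lambda_0)f=0$, with angle $\theta_f$ and $\theta_f(0)=\sigma+\delta_0$. Let $\delta_1<\delta_0$ be the value of $\delta$ for $H$ at the energy $a_n-\gamma$.

**Lemma 1.** *Let $0\le Q\le\gamma$, and let $y$ solve $(H+Q-E)y=0$ with $\theta(0)=\sigma-\pi/2$. If $\theta_N\le\sigma$, then*

$$\sigma-\pi/2\le\theta_k<\sigma+\delta_1\qquad(0\le k\le N),$$

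*and $W(f,y)$ has no zero on $[0,NT]$. If $\theta_k\to\sigma$, the same holds on $[0,\infty)$.*

*Proof.* Since $E-Q>a_n-\gamma$, the angle $\theta_{k+1}$ is at least the image of $\theta_k$ under the period map of $H$ at $a_n-\gamma$. That map raises $\sigma-\pi/2$ and fixes $\sigma+\delta_1$. This gives the lower bound, and shows that a violation of the upper bound would persist for all later $k$.

Hence $\theta_f-\theta\in(\delta_0-\delta_1,\delta_0+\pi/2]\subset(0,\pi)$ at the points $kT$. By (P1), this difference passes multiples of $\pi$ only downwards, so it stays in $(0,\pi)$ between those points. ∎

### C. A Picone identity in the gap

Put $w=w(Q)=E-\lambda_0-Q$, so that $w>\gamma/8$.

**Lemma 2.** *Let $(H+Q-E)y=0$ on an interval where $W(f,y)\ne0$. For any $p\in H^2_{\rm loc}$, set*

$$R=(H+Q-E)p,\qquad \Phi=\frac{W(f,p)W(y,p)}{W(f,y)},\qquad \zeta=\frac{fW(y,p)}{W(f,y)}.$$

*Then*

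$$\frac{R^2}{w}+Rp+\frac12\Phi'=\frac{(R-w\zeta)^2}{w}. \tag{5}$$

*Proof.* Let $G=(H-\lambda_0)p=R+wp$ and $\xi=yW(f,p)/W(f,y)$. Expanding the Wronskians gives $p=\xi-\zeta$. The equations give

$$W(f,p)'=-2fG,\qquad W(y,p)'=-2yR,\qquad W(f,y)'=-2wfy.$$

Hence $\Phi'/2=-G\zeta-R\xi+w\xi\zeta$. The left side of (5) therefore equals $(G-w\xi)(R-w\zeta)/w$, and $G-w\xi=R-w\zeta$. ∎

In terms of angles,

$$\Phi=\rho_p^2\,\frac{\sin(\theta_f-\theta_p)\sin(\theta-\theta_p)}{\sin(\theta_f-\theta)}. \tag{6}$$

Suppose that $(H+\tilde Q-E)p=0$, and write $\tilde w=w(\tilde Q)$. Then $R=(Q-\tilde Q)p$, and (5) gives

$$\int_{z_1}^{z_2}(Q-\tilde Q)\frac{\tilde w}{w}\,p^2\,dz\ \ge\ \tfrac12\big[\Phi(z_1)-\Phi(z_2)\big]. \tag{7}$$

The constant in (2) enters through the function $h(s)=s\,w(g(s))^2$. We have

$$g+2sg'=\gamma\frac{s^2+3s}{(1+s)^2}\le\frac98\gamma,$$

with equality at $s=3$. Therefore

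$$h'(s)=w\,(E-\lambda_0-g-2sg')\ge c>0. \tag{8}$$

Here and below, $c$ denotes positive constants independent of $E$.

### D. A minimization problem and the background

Define

$$\Gamma(q)=\int_0^qg^{-1}=-q-\gamma\ln(1-q/\gamma).$$

Then $\Gamma''\ge1/\gamma$, $\Gamma(\gamma)=\infty$ and $\Gamma(g(s))=\gamma[\ln(1+s)-s/(1+s)]$.

**Lemma 3.** *On $[0,L]$, prescribe the initial angles at the energies $E$ and $F$, and upper bounds for the final angles. Suppose that some measurable $Q$ with $0\le Q\le\gamma$ and $\int\Gamma(Q)<\infty$ meets these bounds. Then $\int\Gamma(Q)$ has a minimizer among such potentials, and it has the form $Q=g(u^2+v^2)$ with $(u,v)$ solving Eq. (1). Each of $u,v$ either vanishes identically, or has the prescribed initial angle and attains its bound. The constraint at $F$ may be omitted, and then $v=0$.*

*Proof.* The final angles are continuous under weak-$*$ convergence of $Q$, and the convex functional is lower semicontinuous. So a minimizer $Q$ exists. Let $y_i$ be the solutions belonging to the constraints that hold with equality.

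No competitor $\tilde Q$ can have both a smaller integral and $\int(\tilde Q-Q)y_i^2>0$ for all $i$. Otherwise $Q+t(\tilde Q-Q)$ would be admissible and better for small $t>0$, by (P1) and convexity.

Separation of convex sets now gives $c_0,c_i\ge0$, not all zero, such that $Q$ minimizes

$$\int\Big[c_0\Gamma(\tilde Q)-\tilde Q\sum_i c_iy_i^2\Big]$$

among potentials with finite $\int\Gamma(\tilde Q)$. The choice $\tilde Q=(Q+\gamma)/2$ excludes $c_0=0$. Taking $c_0=1$ and minimizing pointwise gives $Q=g(\sum c_iy_i^2)$. ∎

*Existence of the background.* The angle $\sigma'$ of $e_n$ at $T/2$ is a multiple of $\pi/2$. Apply Lemma 3 on $[0,T/2]$ with $\theta(0)=\sigma$ and $\theta(T/2)\le\sigma'$. The constant $Q=E-a_n$ is admissible, and $Q=0$ is not. We obtain a nonzero solution with the boundary angles of $e_n$. Reflection in $0$ and $T/2$ extends it to a background $\varphi$ with initial angle $\sigma$.

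*Range of $E$.* Any background has $E=b_{n-1}(Q_\infty)$ or $E=a_n(Q_\infty)$. The first is impossible for $E>b_{n-1}+\gamma$. Hence $E=a_n(Q_\infty)\in(a_n,a_n+\gamma)$.

*Uniqueness.* For any background, $\theta_f-\theta$ is periodic, so by (P1) it avoids $\pi\mathbb Z$. For two backgrounds, $\Phi$ is periodic. Apply (7) over one period in both orders and add:

$$\int(Q_1-Q_2)\frac{h(s_1)-h(s_2)}{w_1w_2}\le0.$$

By (8), $s_1=s_2$, so $\varphi_1=\pm\varphi_2$.

*Hyperbolicity.* The linearization of the scalar equation at $\varphi$ is $H+q_+-E$, with $q_+=Q_\infty+2\varphi^2g'(\varphi^2)\le\frac98\gamma$. Hence

$$b_{n-1}(q_+)<E=a_n(Q_\infty)<a_n(q_+).$$

So $(\varphi,0)$ is a hyperbolic periodic orbit of Eq. (1) whenever $F\notin\operatorname{spec}(H+Q_\infty)$.

Counting zeros through the multiples of $\pi$ passed by the angle shows that the zero condition on $u$ is equivalent to

$$\theta(0)=\sigma-\pi/2,\qquad\theta_k\to\sigma. \tag{9}$$

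### E. Construction of solitons

Let $\beta$ denote the angle at energy $F$. We treat two cases together.

**Case S:** $F<F_+$. Put $\beta(0)=\pi/2$ and $\beta_k=\beta(kT)$. Let $\beta_*\in(\pi/2,\pi)$ be the repelling fixed point for $H+Q_\infty$.

**Case N:** $a_2-b_1\ge\gamma$ and $b_1(Q_\infty)<F<b_1+\gamma$. Let $\tau$ be the initial angle of $\chi$, and put $\beta(0)=\tau$ and $\beta_k=\beta(kT)-k\pi$. The first gap of $H+tQ_\infty$ stays open for $0\le t\le1$, so its edge parities do not change. By (P2), the period map of $H+Q_\infty$ has a repelling point $\beta_*=\tau-\delta_F$ and an attracting point $\tau+\delta_F$, with $0<\delta_F<\pi/2$.

In both cases take $\theta(0)=\sigma-\pi/2$. Call $Q$ *admissible* on $[0,NT]$ if

$$\theta_N\le\sigma,\qquad\beta_N\le\beta_*.$$

Define its cost on a block of cells by

$$J[k,k']=\int_{kT}^{k'T}\big[\Gamma(Q)-\Gamma(Q_\infty)\big].$$

In Case S, $Q_\infty$ is admissible. In Case N, take a constant less than $\gamma$ and greater than both $F-b_1$ and $\max Q_\infty$. It is admissible for large $N$, because $\beta_k\to-\infty$.

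Let $Q_N=g(u_N^2+v_N^2)$ minimize $J[0,N]$, as in Lemma 3, and let $c_N$ be the minimum. Continuing a potential by $Q_\infty$ preserves admissibility and cost. Hence $c_N$ is nonincreasing.

**Lemma 4.** *There is $C_1$, independent of $E$ and $F$, such that every admissible $Q$ satisfies*

$$J[k,k']\ge c\int_{kT}^{k'T}B\,dz-K\qquad(0\le k\le k'\le N), \tag{10}$$

*where $K=C_1\max\varphi^2$ and*

$$B=\Gamma(Q)-\Gamma(Q_\infty)-\varphi^2(Q-Q_\infty)\ge\frac{(Q-Q_\infty)^2}{2\gamma}.$$

*Proof.* Write $w_\infty=w(Q_\infty)$. By (8),

$$\Gamma(Q)-\Gamma(Q_\infty)-(Q-Q_\infty)\frac{w_\infty}{w}\varphi^2=\int_{Q_\infty}^Q\frac{h(g^{-1}(q))-h(\varphi^2)}{w(q)^2}\,dq\ge cB.$$

Integrate this and use (7) with $p=\varphi$. By (6) and Lemma 1,

$$|\Phi(kT)|\le\frac{\rho_\varphi(0)^2}{\min\{\sin(\delta_0-\delta_1),\cos\delta_0\}}.$$

Finally, (1) bounds $\rho_\varphi(0)^2$ by a constant times $\max\varphi^2$. ∎

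**Lemma 5.** *A subsequence of $(u_N,v_N)$ converges in $C^1_{\rm loc}$, up to signs, to a soliton, possibly with $v=0$.*

*Proof.* Since $c_N$ is bounded above, (10) bounds $\int B$. This bounds both $\|Q_N-Q_\infty\|_2$ and the integral of $\Gamma(Q_N)$ over each cell. By (P4) and the unboundedness of $\Gamma(g(s))$, the functions $u_N,v_N$ are uniformly bounded on $[0,NT]$.

Set $Q_N=Q_\infty$ beyond $NT$. If $v_N\ne0$, then $\beta_N=\beta_*$, so $v_N$ continues as the decaying Floquet solution. After reflection at $0$,

$$(H+Q_\infty-F)v_N=(Q_\infty-Q_N)v_N\quad\text{on }\mathbb R.$$

Since $F\notin\operatorname{spec}(H+Q_\infty)$, the norms $\|v_N\|_2$ are bounded.

A subsequence therefore converges to a bounded solution of Eq. (1) with the prescribed parities and with $v,\ Q-Q_\infty\in L^2$. Its derivatives are bounded, so $v$, $v'$ and $u^2-\varphi^2$ tend to zero.

Every local limit of $(-1)^{k(n-1)}u(\cdot+kT)$ is a $C^1$ function with square $\varphi^2$. It equals $\pm\varphi$, since the zeros of $\varphi$ are simple. Consecutive translates overlap, so the sign is eventually constant, and we choose it to be positive. By hyperbolicity, the convergence to $(\varphi,0)$ is exponential.

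Lemma 1 gives $\theta_k\in[\sigma-\pi/2,\sigma+\delta_1]$ for the limit. Since $\theta_k\to\sigma$ modulo $\pi$, condition (9) follows. ∎

### F. Symbiotic solitons

We now complete the proof of Theorem 1(a)–(c).

In Case S, the inequality $\beta_N\le\beta_*$ and (P1) keep $\beta$ in $(0,\pi)$ on the whole half-line. Thus $H+Q_N-F$, extended evenly, has a positive solution, so $H+Q_N\ge F$. This inequality passes to the limit. Hence:

$(\ast)$ *For every $F<F_+$ there is a soliton with even $v$ and $H+Q\ge F$.*

If $v\ne0$ in $(\ast)$, then $v$ is a ground state and can be taken positive.

Now take two solitons with the same $E$, with even $v_i$ and with $H+Q_i\ge F_i$. We allow $v_i=0$. By (9) and Lemma 1, (7) applies with $y=u_1$ and $p=u_2$. By (6), $\Phi(0)=0$ and $\Phi(kT)\to0$. Using the symmetry, we get

$$\int_{\mathbb R}(Q_1-Q_2)\frac{w_2}{w_1}u_2^2\ge0.$$

For the bright component, note that $(Q_1-Q_2)w_2/w_1=Q_1-Q_2+(Q_1-Q_2)^2/w_1$. Therefore

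$$\int(Q_1-Q_2)\frac{w_2}{w_1}v_2^2\ \ge\ \langle v_2,(H+Q_1-F_2)v_2\rangle\ \ge\ (F_1-F_2)P_2.$$

Add these two inequalities and the two with the indices exchanged. With (8), this yields

$$(F_1-F_2)(P_1-P_2)\ \ge\ \int(Q_1-Q_2)\frac{h(s_1)-h(s_2)}{w_1w_2}\ \ge\ c\,\|Q_1-Q_2\|_2^2. \tag{11}$$

If $F_1=F_2$, then $Q_1=Q_2$. In that case $u_1$ and $u_2$ solve the same linear equation with the same parity and the same limit. So $u_1=u_2$ and $v_1^2=v_2^2$. Thus the soliton in $(\ast)$ is unique up to the sign of $v$.

For $F<a_1$, every soliton has $H+Q\ge a_1>F$, and hence $v=0$. This gives the existence and uniqueness of $u_d$, and completes (a).

The essential spectrum of $H+Q_d$ begins at $F_+>a_1$. If $F_-<F_+$, then $F_-$ is an eigenvalue, and it exceeds $a_1$ because $Q_d>0$ almost everywhere. So $a_1<F_-\le F_+$.

A symbiotic soliton has $H+Q\ge F$, because $v>0$. Hence $F\le F_+$, and equality is excluded by (P3). It is therefore the soliton in $(\ast)$. For $F<F_+$, that soliton equals $(u_d,0)$ exactly when $H+Q_d\ge F$, that is, when $F\le F_-$. This proves (b).

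Different values of $F$ give different potentials, since $F=\inf\operatorname{spec}(H+Q)$. So (11) shows that $P$ is strictly increasing. In particular $P$ is bounded on $(F_-,F_0]$ for each $F_0<F_+$. The remaining claims of (c) follow from (11), in which we may take $(u_d,0)$ with $F_2=F_-$. ∎

### G. Weak backgrounds

We prove Theorem 1(d). At $a_n$, the solution whose Wronskian with $e_n$ is one and whose parity is opposite has the form $m_nze_n+\tilde e$. The function $\tilde e$ has the same periodicity or antiperiodicity as $e_n$. In the scalar equation write

$$(u,u')=\varepsilon X\,(e_n,e_n')+\varepsilon^2Y\,(\tilde e,\tilde e'+m_ne_n).$$

For bounded $X,Y$, this gives the $T$-periodic system

$$X'=\varepsilon m_nY+O(\varepsilon^2),\qquad Y'=2\varepsilon(\gamma e_n^2X^2-1)e_n^2X+O(\varepsilon^2).$$

The averaged system has a saddle at $(X_0,0)$, with $X_0^{-2}=\gamma\langle e_n^4\rangle$. Its stable separatrix $X=X_0\tanh(\sqrt{m_n}\,\varepsilon z)$ crosses $X=0$ transversally.

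By the averaging theorem [18], the saddle persists as a hyperbolic periodic orbit. Its stable manifold is close to that of the saddle, and corresponding solutions on them remain close for all $z\ge0$. Hence there is a solution with $X(0)=0$ which stays uniformly within $o(1)$ of the separatrix.

The separatrix lies in the closed first quadrant and away from the origin, so this solution satisfies (9). By uniqueness, the periodic orbit is $\varphi$ and the solution is $u_d$. Therefore $\sup u_d^2=O(\varepsilon^2)$ and, uniformly in $z$,

$$Q_d=\varepsilon^2\frac{e_n^2}{\langle e_n^4\rangle}\tanh^2(\sqrt{m_n}\,\varepsilon z)+o(\varepsilon^2).$$

The same formula holds for $Q_\infty$, with $\tanh$ replaced by $1$.

To find the bottom of the spectrum, use $m_1=\langle e_1^{-2}\rangle$ and substitute

$$v=e_1(z)\,\psi(Z),\qquad Z=\frac{\varepsilon}{m_1}\int_0^ze_1^{-2}=\varepsilon z+O(\varepsilon).$$

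Periodic coefficients can be replaced by their means after one integration by parts. This gives

$$\varepsilon\|v\|_2^2=\int\psi^2\,dZ+o(1)\|\psi\|_{H^1}^2,$$

$$\varepsilon^{-1}\langle v,(H+Q_d-a_1)v\rangle=\int\Big[\frac{\psi'^2}{2m_1}+r\tanh^2(\sqrt{m_n}Z)\,\psi^2\Big]dZ+o(1)\|\psi\|_{H^1}^2.$$

The limiting form is of Pöschl–Teller type, as for uniform media with unequal dispersions [19]. Its ground state is $\operatorname{sech}^\ell(\sqrt{m_n}Z)$, with eigenvalue $r/(1+\ell)$. For $Q_\infty$, the bottom of the limiting spectrum is $r$. ∎

### H. Non-symbiotic solitons

*Proof of Theorem 2(a).* By (P3), $F$ lies in a gap of $H+Q_\infty$. It is the first gap, since $v$ has one zero per period on average. The zero count and (P2) then give $\beta_k\to\beta_*$, where $\beta_*\in(\tau-\pi/2,\tau)$. If $F\ge b_1+\gamma$, comparison with $\chi$ would give $\beta_k\ge\tau$ for all $k$, a contradiction. ∎

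*Proof of Theorem 2(b).* Put $I=\sup u_d^2\ge\max\varphi^2$, and note that $g(S)=F-b_1$. Take $C_0\ge1$. Since $\ln(1+S^2)\le S$, condition (4) gives $S>I$. So $Q_d$ and $Q_\infty$ are less than $F-b_1$, and we are in Case N.

We must show that the limit in Lemma 5 has $v\ne0$. Suppose instead that it is $(u_d,0)$. We cut the minimizer near its peak and build a cheaper competitor, in the manner of concentration-compactness arguments [20].

*Step 1: both sides of the peak are costly.* If $Q_N\le F-b_1$ everywhere, comparison with $\chi$ gives $\beta_N\ge\tau$, which is inadmissible. So $u_N^2+v_N^2>S$ at some point $z_N$. Since $S>I$, we have $z_N\to\infty$.

Choose an integer $k\in[1,N-1]$ with $|kT-z_N|\le T$. By (P4), each of the two cells adjacent to $kT$ costs at least

$$\tfrac T2\Gamma(g(cS))-T\gamma I\ \ge\ c'\ln(1+S^2)-T\gamma I.$$

Here $c'>0$ exists because $\Gamma(g(cS))/\ln(1+S^2)$ has positive limits at $0$ and $\infty$. Since $K\le C_1I$, we can fix $C_0$ so that (4) makes this cost larger than $3K$. Applying (10) to the remaining cells, we get

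$$J[0,k]>2K,\qquad J[k,N]>2K. \tag{12}$$

*Step 2: the case $\beta_k\ge\tau$.* Lemma 1 gives $\theta_k\ge\sigma-\pi/2$. By (P1), the shifted potential $Q_N(\cdot+kT)$ is admissible on $N-k$ cells. Hence $c_N\le J[k,N]<c_N-2K$, a contradiction.

*Step 3: the case $\beta_k<\tau$.* Choose $t>0$ so small that one cell with potential $Q_\infty+t$ costs less than $K$. This cell strictly lowers the angles $\sigma$ and $\beta_*$. So for some $\eta>0$ it sends $\sigma+\eta$ below $\sigma$, and $\beta_*+\eta$ below $\beta_*$.

For the potential $Q_d$ we have $\theta_M\to\sigma$. We also have $\beta_M\ge\tau$ for all $M$, since $Q_d<F-b_1$. The period maps of $Q_d$ converge to that of $Q_\infty$, whose iterates carry $\tau$ towards $\tau+\delta_F$. Thus $\liminf\beta_M\ge\tau+\delta_F$. We can therefore fix $M$ such that

$$\theta_M>\sigma-\eta,\qquad\beta_M>\tau+\delta_F-\eta$$

for $Q_d$, and hence for $Q_N$ when $N$ is large.

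Consider the reflected potential $Q_N(kT-z)$ on $k-M$ cells. Reflection reverses angles modulo $\pi$, and $2\sigma,2\tau\in\pi\mathbb Z$. So this potential carries

- the angle $2\sigma-\theta_k>\sigma-\pi/2$ to $2\sigma-\theta_M<\sigma+\eta$, at energy $E$;
- the angle $2\tau-\beta_k>\tau$ to $2\tau-\beta_M<\beta_*+\eta$, at energy $F$.

Append the cell with potential $Q_\infty+t$. By (P1), the result is admissible on $k-M+1\le N$ cells. By (10) and (12),

$$c_N<J[M,k]+K=c_N-J[0,M]-J[k,N]+K<c_N,$$

again a contradiction. Thus $v\ne0$.

*Step 4: the zeros of $v$.* For large $N$ we have $v_N\neq0$, so $\beta_N=\beta_*$. By (P2), the period map of $H$ at $F$ lowers both angles $\tau\pm\pi/2$. Adding $Q_N\ge0$ lowers them further. So $\beta_j$ cannot reach $\tau+\pi/2$, and it cannot return above $\tau-\pi/2$ after reaching that value. Hence $|\beta_j-\tau|<\pi/2$ for $j\le N$.

For the limit, $|\beta_j-\tau|\le\pi/2$ for all $j$, and $\beta_j\to\beta_*$ modulo $\pi$ by (P3). Thus $\beta_j\to\beta_*$, which is the required zero count.

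The last two claims of the theorem follow because $S\to\infty$ as $F\uparrow b_1+\gamma$, and $I\to0$ as $E\downarrow a_n$ by Section IV G. ∎

### I. Exponential instabilities

*Proof of Theorem 3.* Let $A=H+Q-E$, restricted to functions with the parity of $u$. Apply (5) with $y=u$ and with $p$ in the domain of $A$. Then $\Phi(0)=0$ and $\Phi(kT)\to0$, so

$$\frac{\|Ap\|^2}{E-\lambda_0-\gamma}+\langle Ap,p\rangle\ge0.$$

Let $\lambda_0\downarrow b_{n-1}$. It follows that $A$ has no spectrum in $(-\Delta,0)$, where $\Delta=E-b_{n-1}-\gamma>\gamma/2$. Since $H+Q\ge F$, the same holds for $L_-$ in the parity class of $(u,v)$. Moreover,

$$0\le L_+-L_-\le\sup_s 2sg'(s)=\gamma/2.$$

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $L_-$ onto $[0,\infty)$ and $(-\infty,-\Delta]$. Put $\Sigma=\Pi_+-\Pi_-$ and $p_\pm=\Pi_\pm p$. For a real solution of Eq. (3),

$$\langle\Sigma p,L_+p\rangle=\langle p_+,L_+p_+\rangle-\langle p_-,L_+p_-\rangle\ge0.$$

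On the other hand,

$$\langle\Sigma p,L_+p\rangle=-\kappa\langle\Sigma p,q\rangle=-\langle|L_-|q,q\rangle\le0.$$

Hence $L_-q=0$. For $\kappa\ne0$, Eq. (3) then gives $p=q=0$. ∎

Thus a purely exponential instability of a symbiotic soliton perturbs the intensities by odd functions of $z$. This is consistent with the drift of the dark component reported in Ref. [4].

## V. Conclusions and Future Challenges

We have shown that the four families of Ref. [4] exist in every even lattice whose gaps satisfy the stated conditions. The higher-band dark soliton exists and is unique throughout its saturation interval. The symmetric, single-notch symbiotic solitons are completely classified: they form one branch, which runs from the guided mode of the dark soliton to the band edge of the background. Non-symbiotic solitons exist up to the saturation boundary, and across the whole interval $(b_1,b_1+\gamma)$ as the dark component becomes weak.

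Several questions remain open. The criterion of Theorem 1(b) holds for all $E$, but we have proved that the interval $(F_-,F_+)$ is nonempty only near the band edge. Condition (4) is only sufficient, and we have not evaluated $C_0$. The lower boundary of the non-symbiotic region is therefore undetermined, as is the position of the experimental operating point relative to (4). Theorem 3 does not address oscillatory instabilities or decide when the symmetry-breaking one occurs. It would also be interesting to learn whether uniqueness fails once (2) is violated.
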